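\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\pf}{\noindent{\bfseries\itshape Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tS}{\tilde{S}}

\begin{document}

\begin{center}
{\Large\textbf{Anticanonical thresholds of singular del Pezzo surfaces\\[1mm]
via extended Dynkin diagrams}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill
\begin{center}
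\begin{minipage}{.93\linewidth}
\small\emph{Abstract.}\ \ We give a short proof of the theorem of Park and Won
that determines the least log canonical threshold of an anticanonical divisor on
a singular Gorenstein canonical del Pezzo surface of degree $2\leq d\leq 7$. One
line of their statement, in degree $2$, is false as it stands. We correct it and
prove all the other lines unchanged.

\vspace{2mm}
\emph{Mathematics subject classification}: Primary 14J26; 14J17
\end{minipage}
\end{center}
\noindent\hrulefill

\section{Introduction.}

We work over $\mathbb{C}$ throughout.

The log canonical threshold of an effective $\mathbb{Q}$-Cartier divisor $D$ on a
variety $X$ with log terminal singularities is
$$c(X,D)=\sup\big\{c\ \big|\ (X,cD)\text{ is log canonical}\big\}.$$
On a Fano variety, lower bounds for these numbers have consequences in K\"ahler
geometry.

\begin{Thm}
A Fano orbifold $X$ of dimension $n$ carries a K\"ahler--Einstein metric if, for
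some $\lambda>\frac{n}{n+1}$, all effective $\mathbb{Q}$-divisors $D\equiv -K_X$
satisfy $c(X,D)\geq\lambda$.
\end{Thm}
\pf See \cite{Ti87} and \cite{DeKo01}.\qed

\begin{Def}
For a Fano variety $X$ with log terminal singularities, put
$$\lct_m(X)=\inf\big\{m\cdot c(X,D)\ \big|\ D\in|-mK_X|\big\},\qquad
\lct(X)=\inf_{m\geq 1}\lct_m(X).$$
The number $\lct_1(X)$ is the first global log canonical threshold of $X$.
\end{Def}

By a del Pezzo surface of degree $d$ we mean a normal projective surface $S$ with
at worst Du Val singularities such that $-K_S$ is ample and $K_S^2=d$. For smooth
$S$, the numbers $\lct_1(S)$ and $\lct(S)$ were found in \cite{P01} and
\cite{Ch08}. Singular cubic surfaces are treated in \cite{Ch09}, and $\lct_1(S)$
in degree $1$ is computed in \cite{P03}. Park and Won \cite{PW} took up
$\lct_1(S)$ for all singular surfaces of degrees $2$ to $7$. For the later work on
$\lct(S)$, which we do not consider here, see \cite{PW10} and \cite{ChKo14}.

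The proof in \cite{PW} tabulates the non-reduced anticanonical divisors degree by
degree, removes spurious candidates with eight lemmas, and then moves divisors in
their linear system to reach a shorter list. Our purpose is to replace this by two
uniform arguments. We use no result of the papers just mentioned. The facts about
del Pezzo surfaces that we need are classical.

Let $\pi:\tS\to S$ be the minimal resolution and write $K=K_{\tS}$. The surfaces
$\tS$ are exactly the weak del Pezzo surfaces, that is, the smooth projective
surfaces with $-K$ nef and big. Their negative curves are $-1$-curves and
$-2$-curves. Let $\Gamma$ be the dual graph of all the $-2$-curves. Its connected
components are the Dynkin diagrams of the singular points of $S$. Subgraphs are
always induced subgraphs.

\begin{Thm}\label{structure}
Let $S$ be a del Pezzo surface of degree $2\leq d\leq 7$.
\begin{enumerate}
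\item The surface $\tS$ arises from $\PP^2$ by $9-d$ blow ups. Thus
$\mathrm{Pic}(\tS)$ has an orthogonal basis $h,e_1,\dots,e_{9-d}$ with $h^2=1$,
$e_i^2=-1$ and $K=-3h+\sum e_i$.
\item The classes $\alpha$ with $\alpha^2=-2$ and $K\cdot\alpha=0$ form a root
system $R_d$, of type $\E_7$, $\E_6$, $\D_5$, $\A_4$, $\A_2+\A_1$, $\A_1$ for
$d=2,\dots,7$. Its Weyl group $W_d$ acts on $\mathrm{Pic}(\tS)$ by isometries
fixing $K$.
\item If $d=3$, then $|-K_S|$ embeds $S$ as a cubic surface. If $d=2$, then
$|-K_S|$ makes $S$ a double plane branched along a reduced quartic, whose singular
points correspond to those of $S$.
\end{enumerate}
\end{Thm}
\pf See \cite{Dema80} and \cite[Chapter 8]{Do12}.\qed

\begin{Thm}\label{list}
The graph $\Gamma$ has at most $9-d$ vertices. For $d=4$ and $d=3$ it is a proper
subgraph of $\widetilde{\D}_5$ and of $\widetilde{\E}_6$, respectively. For $d=2$
it is $6\A_1$, $\D_4+3\A_1$, or a proper subgraph of $\widetilde{\E}_7$.
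\end{Thm}
\pf See \cite[Chapters 8 and 9]{Do12} and \cite{U83}.\qed

Theorem~\ref{list} serves only to put the answer in the form used in \cite{PW}.

In degree $2$ the graph $\Gamma$ does not determine the threshold. Following
\cite{PW}, we denote an $\A_5$ point by $\A_5'$ if some $-1$-curve meets the middle
curve of its chain, and by $\A_5''$ if none does. Three $\A_1$ points whose
$-2$-curves all meet one $-1$-curve are denoted by $(3\A_1)'$, and four $\A_1$
points that include such a triple by $(4\A_1)'$. We need one more distinction. Call
an $\A_1$ point \emph{special} if its $-2$-curve and two $-1$-curves pass through a
common point of $\tS$.

Here is the main theorem. A condition such as
$\Sigma\supseteq\{\A_4\},\{2\A_2\}$ means that $S$ has an $\A_4$ point or has two
$\A_2$ points.

\begin{Thm}\label{main}
Let $S$ be a del Pezzo surface of degree $d$ whose set $\Sigma$ of singular points
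is not empty. Then $\lct_1(S)$ has the following value.
\begin{itemize}
\item[] $d=2:\quad\begin{cases}
1/6&\text{if }\Sigma=\{\E_7\},\\
1/4&\text{if }\Sigma=\{\E_6\}\text{ or }\Sigma\supseteq\{\D_6\},\\
1/3&\text{if }\Sigma\supseteq\{\D_5\},\{\A_5'\},\\
1/2&\text{if }\Sigma\supseteq\{(3\A_1)'\},\{(4\A_1)'\},\{5\A_1\},\\
&\phantom{\text{if }\Sigma\supseteq{}}\{\A_3\},\{\A_4\},\{\A_5''\},\{\A_6\},\{\A_7\},\{\D_4\},\\
2/3&\text{if none of the above holds and $S$ has}\\
&\text{an $\A_2$ point or a special $\A_1$ point},\\
3/4&\text{otherwise.}
\end{cases}$
\item[] $d=3:\quad\begin{cases}
1/6&\text{if }\Sigma=\{\E_6\},\\
1/4&\text{if }\Sigma=\{\D_5\}\text{ or }\Sigma\supseteq\{\A_5\},\\
1/3&\text{if }\Sigma=\{\D_4\}\text{ or }\Sigma\supseteq\{\A_4\},\{2\A_2\},\\
2/3&\text{if }\Sigma=\{\A_1\},\\
1/2&\text{otherwise.}
\end{cases}$
\item[] $d=4:\quad\begin{cases}
1/6&\text{if }\Sigma=\{\D_5\},\\
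1/4&\text{if }\Sigma=\{\A_4\},\{\D_4\}\text{ or }\Sigma\supseteq\{\A_3+\A_1\},\\
1/3&\text{if }\Sigma=\{\A_3\}\text{ or }\Sigma\supseteq\{\A_2+\A_1\},\\
1/2&\text{otherwise.}
\end{cases}$
\item[] $d=5:\quad\begin{cases}
1/6&\text{if }\Sigma=\{\A_4\},\\
1/4&\text{if }\Sigma=\{\A_3\},\{\A_2+\A_1\},\\
1/3&\text{if }\Sigma=\{\A_2\},\{2\A_1\},\\
1/2&\text{if }\Sigma=\{\A_1\}.
\end{cases}$
\item[] $d=6:\quad\begin{cases}
1/6&\text{if }\Sigma=\{\A_2+\A_1\},\\
1/4&\text{if }\Sigma=\{\A_2\},\{2\A_1\},\\
1/3&\text{if }\Sigma=\{\A_1\}.
\end{cases}$
\item[] $d=7:\qquad 1/4\quad\text{if }\Sigma=\{\A_1\}.$
\end{itemize}
\end{Thm}

This is \cite[Theorem 1.7]{PW} with one change. There the last two cases of degree
$2$ are merged and given the value $2/3$. That value rests on
\cite[Proposition 2.14]{PW}, which asserts in particular that the singular point is
special whenever $d=2$ and $\Sigma=\{\A_1\}$. This fails for the general such
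surface, and the value $3/4$ does occur (Example~\ref{counter}).

Since $K=\pi^*K_S$, pulling back identifies $|-K_S|$ with $|-K|$ and preserves
thresholds, so we may work on $\tS$. Let $\mult(D)$ be the largest coefficient of a
divisor $D$, and put
$$\mu=\max\big\{\mult(D)\ \big|\ D\in|-K|\big\}.$$
We shall see that $\lct_1(S)=1/\mu$ whenever $\mu\geq2$. Section~2 determines
$\mu$. For the upper bound, we complete the dual graph of an extremal divisor to an
extended Dynkin diagram, so that the possibilities are indexed by partitions of
$d$. For the lower bound, we realize each partition on one surface and carry the
divisor to all other surfaces by the Weyl group. Section~3 treats $\mu=1$ and
concludes.

The link with Kodaira's elliptic fibers comes from \cite{P03} and \cite{PW}. Our
completion of the dual graph performs at once the blow ups behind the operations
P-1 and P-2 of \cite{PW}. The idea of passing to negative curves is that of
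\cite[Proposition 3.3]{PW}. The use of $W_d$ to compare singular del Pezzo surfaces
goes back to Du Val; see \cite{Dema80} and \cite{Do12}.

\section{Configurations of anticanonical divisors.}

From now on $S$ is singular and $2\leq d\leq7$. The coefficient of a component in a
divisor is called its \emph{weight}. We begin with a standard genus computation.

\begin{Lem}\label{genus}
Let $D\in|-K|$.
\begin{enumerate}
\item If $D$ is not reduced, then its support is a tree of smooth rational curves
with simple normal crossings. Hence $c(\tS,D)=1/\mult(D)$.
\item If $D$ is reduced, then it has at worst nodes, or it is an irreducible
cuspidal curve, or it consists of two smooth curves with a point of simple
tangency, or it consists of three smooth curves that meet only at one point,
pairwise transversally. Accordingly $c(\tS,D)$ is $1$, $5/6$, $3/4$ or $2/3$.
\end{enumerate}
In particular, $\lct_1(S)=1/\mu$ if $\mu\geq2$.
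\end{Lem}
\pf We have $h^1(\OO_{\tS})=h^2(\OO_{\tS})=0$. The divisor $D$ has arithmetic genus
$1$, and it is connected since $h^1(-D)=h^1(K)=0$. If $0<Z<D$, then Serre duality
gives
$$h^1(\OO_Z)=h^2(-Z)=h^0(Z-D)=0.$$
If moreover $Z=C_1+\dots+C_r$ is reduced and connected, this reads
$$\sum_i p_a(C_i)+\sum_{i<j}C_i\cdot C_j=r-1.$$
By connectedness the second sum is at least $r-1$. So each $C_i$ is smooth and
rational, and the graph with $C_i\cdot C_j$ edges between $i$ and $j$ is a tree.
This excludes tangencies and triple points. Taking $Z=D_{\mathrm{red}}$ proves (1).

Let $D$ be reduced. If it is irreducible, it is smooth or has one node or one cusp.
If it is reducible, its components are smooth and rational. By the above, two
tangent components or three concurrent components must make up all of $D$. The
equality $p_a(D)=1$ then gives their intersection numbers.\qed

\begin{Lem}\label{negative}
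If $\mu\geq2$, then some $D\in|-K|$ with $\mult(D)=\mu$ consists of $-1$-curves and
$-2$-curves.
\end{Lem}
\pf Among the divisors with $\mult(D)=\mu$, take one with the largest sum of
weights; this sum is bounded by the degree of $-K$ against an ample divisor.
Suppose that a component $C\cong\PP^1$ of $D$ has $C^2=s\geq0$. Replacing $C$ by
another member of $|C|$ cannot lower $\mult(D)$. By the choice of $D$, every member
of $|C|$ is therefore reduced and irreducible, hence smooth and rational.

As $h^1(\OO_{\tS})=0$, some member of $|C|$ cuts out $s$ distinct points on $C$.
Blowing them up, we obtain a fibration over $\PP^1$ all of whose fibers are smooth
rational curves. Such a surface has Picard number $2$, whereas $\tS$ already has
Picard number $10-d\geq3$.\qed

We recall the following characterization (\cite{HPR80}, \cite[Chapter 4]{Kac90}).
\emph{Suppose that the vertices of a finite tree carry positive integer weights,
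one of them equal to $1$, and that twice the weight of each vertex is the sum of
the weights of its neighbors. Then the tree is $\widetilde{\D}_n$ $(n\geq4)$,
$\widetilde{\E}_6$, $\widetilde{\E}_7$ or $\widetilde{\E}_8$, with its standard
weights.} The largest weight is $2$, $3$, $4$ or $6$, respectively.

A \emph{tail of length $a\geq1$} in such a diagram is a path with successive
weights $1,2,\dots,a$. A \emph{$d$-truncation} of the diagram is the graph that
remains after we delete pairwise disjoint tails of total length $d$.

\begin{Prop}\label{upper}
If $\mu\geq2$, then some union of connected components of $\Gamma$ is a
$d$-truncation of an extended Dynkin diagram with largest weight $\mu$. The last
vertex of each deleted tail represents a $-1$-curve, which meets the $-2$-curves
adjacent to it in the diagram. In particular, $\mu\in\{2,3,4,6\}$.
\end{Prop}
\pf Take $D$ as in Lemma~\ref{negative}. Its dual graph is a tree by
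Lemma~\ref{genus}. Let $C$ be a component of weight $a$. Since $D\cdot C=C^2+2$,
the weights of the neighbors of $C$ add up to $2a$ if $C^2=-2$, and to $a+1$ if
$C^2=-1$. In the second case attach to $C$ a path of new vertices with weights
$a-1,\dots,1$. Then $C$ is the last vertex of a tail of length $a$, and the weights
of its neighbors add up to $2a$.

The total length of these tails is $-K\cdot D=d$. The enlarged tree satisfies the
conditions recalled above, and its largest weight is still $\mu$. Deleting the
tails leaves the $-2$-curves of $D$. Any other $-2$-curve $E$ is disjoint from $D$,
because $D\cdot E=0$.\qed

Four of the diagrams are stars. Their arms, read from the center, are as follows.
$$\begin{array}{c|c|l|c}
&\text{central weight }k&\text{arms}&t\\ \hline
\rule{0pt}{13pt}\widetilde{\E}_8&6&(5,4,3,2,1),\ (4,2),\ (3)&1\\
\widetilde{\E}_7&4&(3,2,1),\ (3,2,1),\ (2)&2\\
\widetilde{\E}_6&3&(2,1),\ (2,1),\ (2,1)&3\\
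\widetilde{\D}_4&2&(1),\ (1),\ (1),\ (1)&4
\end{array}$$
Here $t$ counts the arms that end in $1$. A tail runs inward along one of them, at
most as far as the center. So a $d$-truncation is given by a partition of $d$ into
at most $t$ parts, none larger than $k$ and at most one equal to $k$.
Table~\ref{tab} lists these partitions and the graphs they leave. The two primes
record the $-1$-curve supplied by Proposition~\ref{upper}.

\begin{table}[ht]
$$\begin{array}{|c|l|ll|ll|ll|}
\hline
d&k=6&\multicolumn{2}{c|}{k=4}&\multicolumn{2}{c|}{k=3}&\multicolumn{2}{c|}{k=2}\\ \hline
2&\E_7&(2)&\D_6&(2)&\A_5'&(2)&(3\A_1)'\\
 &&(1,1)&\E_6&(1,1)&\D_5&(1,1)&\A_3\\ \hline
3&\E_6&(3)&\A_5&(3)&2\A_2&(2,1)&2\A_1\\
 &&(2,1)&\D_5&(2,1)&\A_4&(1,1,1)&\A_2\\
 &&&&(1,1,1)&\D_4&&\\ \hline
4&\D_5&(4)&\A_3+\A_1&(3,1)&\A_2+\A_1&(2,1,1)&\A_1\\
 &&(3,1)&\A_4&(2,2)&\A_3&(1,1,1,1)&\A_1\\
 &&(2,2)&\D_4&(2,1,1)&\A_3&&\\ \hline
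5&\A_4&(4,1)&\A_2+\A_1&(3,2)&\A_2&(2,1,1,1)&\varnothing\\
 &&(3,2)&\A_3&(3,1,1)&2\A_1&&\\
 &&&&(2,2,1)&\A_2&&\\ \hline
6&\A_2+\A_1&(4,2)&2\A_1&(3,2,1)&\A_1&&\\
 &&(3,3)&\A_2&(2,2,2)&\A_1&&\\ \hline
7&&(4,3)&\A_1&(3,2,2)&\varnothing&&\\ \hline
\end{array}$$
\caption{The $d$-truncations of $\widetilde{\E}_8$, $\widetilde{\E}_7$,
$\widetilde{\E}_6$ and $\widetilde{\D}_4$.}\label{tab}
\end{table}

We turn to the converse. First we realize each partition on one surface, using four
classical pencils of cubics.

\begin{Lem}\label{model}
For each partition in row $d$ of Table~\ref{tab}, there are a weak del Pezzo
surface $Y$ of degree $d$ and a divisor $D_Y\in|-K_Y|$ of the following shape. Its
weighted dual graph is obtained from the diagram by keeping only the last vertex of
each tail. These last vertices are $-1$-curves, and the vertices of the truncation
are $-2$-curves. In particular, $\mult(D_Y)=k$.
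\end{Lem}
\pf Fix a smooth plane cubic $B$. For $k=6,4,3$, let $F=3L$, where $L$ is an
inflectional tangent, an ordinary tangent, or a transversal line of $B$,
respectively. For $k=2$, let $F=2L+L'$ with general lines $L$ and $L'$. Blow up the
nine base points of the pencil spanned by $B$ and $F$; they lie on the successive
strict transforms of $B$. At each step replace $F$ by its total transform minus the
exceptional curve, so that it remains anticanonical.

For $F=3L$, over a point where $L$ and $B$ have contact $j=1,2,3$ we get a chain of
exceptional curves with weights
$$(2,1,0),\qquad(2,4,3,2,1,0),\qquad(2,4,6,5,4,3,2,1,0),$$
and the strict transform of $L$ meets the $j$-th of them. For $F=2L+L'$ we get
$(1,0)$ over each point of $L\cap B$, and $(0)$ over each point of $L'\cap B$. Each
line is blown up three times. So $F$ becomes a configuration of $-2$-curves of type
$\widetilde{\E}_8$, $\widetilde{\E}_7$, $\widetilde{\E}_6$ or $\widetilde{\D}_4$,
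on a surface whose canonical class has square $0$. The curves of weight $0$ are
disjoint $-1$-curves. Each meets $F$ once, and every component of weight $1$ meets
one of them.

For each tail $C_1,\dots,C_a$, contract a curve of weight $0$ meeting $C_1$, and
then $C_1,\dots,C_{a-1}$ in turn. This makes $C_a$ a $-1$-curve and does not affect
the components outside the tail. After these $d$ contractions we have a smooth
surface $Y$ with $K_Y^2=d$, and the image $D_Y$ of $F$ has the required shape. It
has degree $0$ or $1$ on each of its components, so $-K_Y$ is nef.\qed

A set of roots \emph{has type $\Delta$} if the products of distinct members are $0$
or $1$ and the resulting graph is $\Delta$. The next lemma is a small part of
Dynkin's classification of root subsystems (\cite{Dy52}; see also \cite{Os06}). We
include the usual proof by diagram symmetries.

\begin{Lem}\label{weyl}
Let $\Delta$ be an unprimed entry in row $d$ of Table~\ref{tab}. The subsets of
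$R_d$ of type $\Delta$ form a single $W_d$-orbit, unless $(d,\Delta)$ is $(4,\A_3)$
or $(6,\A_1)$. In these two cases they form at most two orbits.
\end{Lem}
\pf Let $J\neq\varnothing$ be such a subset and put $R'=R_d\cap\mathbb{Q}J$. The
lattice $\mathbb{Z}J$ has discriminant at most $9$. If its index in $\mathbb{Z}R'$
were at least $2$, then $\mathbb{Z}R'$ would have discriminant at most $2$, so $R'$
would be $\A_1$ or $\E_7$. But the entries of rank $1$ or $7$ have discriminant $2$
and admit no proper overlattice. Thus $\mathbb{Z}J=\mathbb{Z}R'$, and $J$ is a base
of $R'$. A base of the intersection of a root system with a subspace extends to a
base of the whole system \cite[VI, \S1.7, Proposition 24]{Bo}. Hence we may assume
that $J$ lies in the Dynkin diagram of $R_d$.

If $J\subset I$ are subsets of this diagram, with longest Weyl group elements $w_J$
and $w_I$, then $w_Iw_J(J)=-w_I(J)$. The map $-w_I$ acts as the nontrivial symmetry
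on each component of $I$ of type $\A_r$ $(r\geq2)$, $\D_5$ or $\E_6$. Such moves
connect any two vertices, and any two edges, of a connected diagram. For $d\leq 6$,
number the diagram as a chain $1,\dots,8-d$ together with a vertex $0$, which is
joined to $3$ when $d\leq5$. The remaining types that have more than one position
are these:
$$\begin{array}{ll}
d=2:&\D_5:\ 01234,\,02345;\qquad\A_3:\ 023,\,123,\,234,\,456,\,345,\,034;\\
d=3:&\D_5:\ 01234,\,02345;\qquad\A_4:\ 0123,\,1234,\,2345,\,0345;\\
&2\A_1:\ 02,\,01,\,13,\,14,\,15,\,25,\,24,\,35,\,05,\,04;\\
d=4:&\A_4:\ 0123,\,1234;\qquad\A_2+\A_1:\ 124,\,134,\,013,\,012;\\
&\A_3:\ 023,\,123,\,234\ \big|\ 034;\\
d=5:&\A_3:\ 023,\,123;\qquad\A_2+\A_1:\ 012,\,013;\qquad2\A_1:\ 02,\,01,\,13;\\
d=6:&2\A_1:\ 01,\,02;\qquad\A_1:\ 1,\,2\ \big|\ 0.
\end{array}$$
Consecutive sets separated by a comma are exchanged by the move in which $I$ is
their union.\qed

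We shall also use the following consequence of the Hodge index theorem, applied to
the class $K+Z$, which is orthogonal to $K$:
\begin{equation}\label{hodge}
\text{if }d=2,\quad -K\cdot Z=2\quad\text{and}\quad Z^2\geq2,\quad\text{then }Z\sim-K.
\end{equation}

\begin{Prop}\label{lower}
Let $\Delta$ be an entry in row $d$ and column $k$ of Table~\ref{tab}. Suppose that
$\Delta$ is unprimed and is a subgraph of $\Gamma$, or that it is primed and
$\Sigma\supseteq\{\Delta\}$. Then $\mu\geq k$.
\end{Prop}
\pf In the primed cases, let $L$ be the $-1$-curve in the definition and let $E_i$
be the $-2$-curves. By (\ref{hodge}), the divisor
$$2L+E_1+2E_2+3E_3+2E_4+E_5,\qquad\text{respectively}\qquad 2L+E_1+E_2+E_3,$$
is anticanonical.

Let $\Delta$ be unprimed, and let $J$ be a set of $-2$-curves on $\tS$ of type
$\Delta$. Take $(Y,D_Y)$ from Lemma~\ref{model}. Identify $\mathrm{Pic}(Y)$ with
$\mathrm{Pic}(\tS)$ by means of the bases in Theorem~\ref{structure}. We claim
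that, for a suitable partition giving $\Delta$ in column $k$, some $w\in W_d$
carries the $-2$-curves of $D_Y$ onto $J$.

By Lemma~\ref{weyl}, only $(4,\A_3)$ and $(6,\A_1)$ need attention. Each has two
partitions, and it is enough to see that they give different orbits. Let $N$ be the
sum of the two end roots of $\A_3$, or the root of $\A_1$. For $(2,2)$ and
$(2,2,2)$, all weights of $D_Y-N$ are even, so $K+N$ is divisible by $2$. For
$(2,1,1)$ and $(3,2,1)$, the $-1$-curve of weight $2$ is disjoint from $N$. Its
product with $K+N$ is then $-1$, so $K+N$ is not divisible by $2$. This proves the
claim.

The image under $w$ of a $-1$-curve is a class $\ell$ with $\ell^2=K\cdot\ell=-1$.
It is effective on $\tS$: Riemann--Roch gives $\chi(\ell)=1$, and
$h^2(\ell)=h^0(K-\ell)=0$ since $-K\cdot(K-\ell)<0$. Thus $w$ sends every component
of $D_Y$ to a nonzero effective class on $\tS$. Since $w(D_Y)=-K$ and one component
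has weight $k$, we conclude that $\mu\geq k$.\qed

\begin{Cor}\label{reduced}
We have $\mu=1$ exactly in the following cases:
\begin{itemize}
\item $d=3$ and $\Sigma=\{\A_1\}$;
\item $d=2$, all singular points are of type $\A_1$ or $\A_2$, and
$\Sigma\not\supseteq\{(3\A_1)'\}$.
\end{itemize}
\end{Cor}
\pf In every other case Proposition~\ref{lower} gives $\mu\geq2$. Use $\A_1$ or
$\varnothing$ for $d\geq4$, use $2\A_1$ or $\A_2$ for $d=3$, and use $\A_3$ or
$(3\A_1)'$ for $d=2$.

Conversely, let $\mu\geq2$ and apply Proposition~\ref{upper}. The diagram has at
least five vertices, so a $3$-truncation has at least two. A $2$-truncation other
than $(3\A_1)'$ has a connected component with at least three vertices. For the
four stars this is seen in Table~\ref{tab}. For $\widetilde{\D}_n$ with $n\geq5$,
we delete two ends, or one end and its neighbor, and a component with at least
$n-2$ vertices remains.\qed

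\section{Log canonical thresholds.}

It remains to consider surfaces on which every anticanonical divisor is reduced.

\begin{Prop}\label{muone}
Suppose that $\mu=1$. If $d=3$, or if $d=2$ and $S$ has an $\A_2$ point or a
special $\A_1$ point, then $\lct_1(S)=2/3$. Otherwise $\lct_1(S)=3/4$.
\end{Prop}
\pf If $-K\cdot Z<2d$, then $h^2(-K-Z)=h^0(2K+Z)=0$, and Riemann--Roch gives
\begin{equation}\label{rr}
\dim|-K-Z|\geq d+\tfrac12\big(Z^2+3K\cdot Z\big).
\end{equation}

If $d=3$, write $S$ as $x_3q(x_0,x_1,x_2)+f(x_0,x_1,x_2)=0$. A common zero of $q$
and $f$ gives a line through the singular point, hence a $-1$-curve $L$ meeting the
$-2$-curve $E$. Put $Z=E+L$. If $d=2$ and $S$ has an $\A_2$ point, let $Z$ be the
sum of its two $-2$-curves. In both cases $\dim|-K-Z|\geq1$ by (\ref{rr}). So some
member of $|-K-Z|$ passes through a singular point of $Z$, and we get an
anticanonical divisor with a point of multiplicity at least $3$. For a special
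$\A_1$ point, the three concurrent curves form such a divisor by (\ref{hodge}). In
all these cases Lemma~\ref{genus} yields $\lct_1(S)=2/3$.

By Corollary~\ref{reduced}, we are left with $d=2$ and only non-special $\A_1$
points. Suppose that three concurrent curves form an anticanonical divisor. Their
anticanonical degrees add up to $2$. Since the $-2$-curves are disjoint, the
degrees are $0,1,1$, and we have a special point, a contradiction. Hence
$\lct_1(S)\geq3/4$ by Lemma~\ref{genus}.

Now let $E$ be a $-2$-curve. By (\ref{rr}), the system $|-K-E|$ contains a pencil.
No member contains $E$, because $\mu=1$. So it cuts out a pencil of degree $2$ on
$E\cong\PP^1$, and some member $M$ cuts out a double point. The reducible divisor
$E+M$ is not nodal there, and so $c(\tS,E+M)\leq3/4$.\qed

\noindent{\bfseries\itshape Proof of Theorem~\ref{main}. }
For $k=6,4,3$, the types named in the line with value $1/k$ are exactly the
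nonempty entries in row $d$ and column $k$ of Table~\ref{tab}.

Suppose that $\Sigma$ satisfies one of the explicit conditions for the value $1/k$,
where $k\in\{6,4,3,2\}$. Then $\mu\geq k$ by Proposition~\ref{lower} and
Corollary~\ref{reduced}, except possibly when $d=2$ and $\Sigma\supseteq\{5\A_1\}$.
In that case the branch quartic contains a line, since an irreducible quartic has
at most three singular points and a union of two smooth conics at most four. The
pull-back of this line is a double curve, so again $\mu\geq2$.

If $\mu>k$, then by Proposition~\ref{upper} the set $\Sigma$ also contains an entry
of column $\mu$. When the condition is an equality, this is impossible because that
entry has more vertices than $\Gamma$. When it is an inclusion, the two types
together need more than $9-d$ vertices. (They can share a singular point only for
$\A_2+\A_1$ and $\A_3+\A_1$ in degree $4$, which still need six.) Therefore
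$\mu=k$, and $\lct_1(S)=1/k$ by Lemma~\ref{genus}.

Finally, suppose that $d\leq4$ and that none of these conditions holds. By
Theorem~\ref{list}, a type that appears with an equality sign in a line $1/6$,
$1/4$ or $1/3$ allows no further singular point, with one exception. In degree $4$
an $\A_3$ point may be accompanied by $\A_1$ points, and this is covered by the line
$1/4$. So $\Sigma$ contains no entry of the columns $k\geq3$, and $\mu\leq2$ by
Proposition~\ref{upper}.

If $d=4$, or if $d=3$ and $\Sigma\neq\{\A_1\}$, then Corollary~\ref{reduced} gives
$\mu=2$, so $\lct_1(S)=1/2$. If $d=2$, then by Theorem~\ref{list} the first four
lines account for all singular points other than $\A_1$ and $\A_2$, and they
account for $(3\A_1)'$. Thus in the remaining cases $\mu=1$, and
Proposition~\ref{muone} gives the stated values.\qed

We close by showing that the correction in degree $2$ is necessary.

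\begin{Ex}\label{counter}
\upshape
Let $S$ be the double plane $w^2=g(x,y,z)$. An $\A_1$ point of $S$ is special if
and only if some line meets the quartic $g=0$ only at the corresponding node.
Indeed, at a special point the three concurrent curves form an anticanonical
divisor. Its image on $S$ is the preimage of a line, and has two components that
meet only at the singular point. So the restriction of $g$ to that line is a square
with a single zero. Conversely, if $g$ restricts to $s^4$ on a line through the
node, then the curves $w=\pm s^2$ are tangent at the singular point. Their strict
transforms are $-1$-curves that meet on the $-2$-curve.

Now take
$$g=(x^2+y^2-2z^2)(x^2+2y^2-3z^2).$$
The two smooth conics meet transversally at the four points $(\pm1:\pm1:1)$, so
$\Sigma=\{4\A_1\}$. No three of these points are collinear, and a $-1$-curve maps
to a line, so $\Sigma\not\supseteq\{(3\A_1)'\}$. No line is tangent to both conics
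at a common point, so no singular point is special. Therefore $\lct_1(S)=3/4$,
whereas \cite[Theorem 1.7]{PW} gives $2/3$.

Both values occur for $\Sigma=\{\A_1\}$. For $g=xyz^2+x^4+y^4$, the line $x=0$ meets
the quartic only at its node, and $\lct_1(S)=2/3$. For
$g=xyz^2+(x^3+y^3)z+f_4(x,y)$ with a general quartic form $f_4$, both tangents at
the node have contact exactly $3$, and $\lct_1(S)=3/4$.
\end{Ex}

\end{document}
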